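\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\vk}{\varkappa}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fj}{\mathfrak j}
\newcommand{\la}{\lessapprox}
\newcommand{\step}[1]{\medskip\noindent\textbf{\underline{#1}:}\ }

\begin{document}
\title{The optimal order in sparse bounds for Grushin pseudo-multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Grushin operator $-\Delta_{x'}-|x'|^2\Delta_{x''}$, in all dimensions and for every $1\le q<\infty$, we determine exactly the orders $\sigma$ for which pseudo-multipliers of class $\mathscr S^\sigma_{1-a,\delta}$ admit pointwise sparse bounds with $L^r$ averages for all $r>q$. For Grushin operators of arbitrary step, we replace the homogeneous dimension by the topological one in the known bounds and reach the end-point $r=q=2$, where the order is again optimal. Neither an $L^2$ hypothesis nor any regularity of the symbol in $x$ is needed.
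\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Bagchi, Basak, Garg and Ghosh \cite{BBGG2} proved sparse bounds for Grushin pseudo-multipliers whose symbols decay at a rate given by the homogeneous dimension. This article asks how much decay is really needed. We first describe the Euclidean background. Throughout, $0<a<1$.

\subsection{Pseudo-differential operators on the Euclidean space}
Operators with symbols in $S^{-na/q}_{1-a,\delta}(\R^n)$, $\delta<1-a$, are bounded on $L^p(w)$ for $p>q$ and $w\in A_{p/q}$. This is due to Chanillo and Torchinsky \cite{CT} for $q=2$ and to Michalowski, Rule and Staubach \cite{MRS2} for $q=1$. Beltran and Cladek \cite{BC} obtained the range $1\le q\le2$ from sparse forms. Symbols which are merely measurable in $x$ were studied in \cite{KS}, and pointwise maximal bounds for them in \cite{MRS1}.

\subsection{Grushin pseudo-multipliers}
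Let $n_1,n_2,\vk$ be positive integers, and let $V(x')$ be $|x'|^{2\vk}$ or $\sum_j (x_j')^{2\vk}$. On $\R^{n_1}\times\R^{n_2}$ consider
\[
G_\vk=-\Delta_{x'}-V(x')\Delta_{x''},\qquad G=G_1 .
\]
The topological and homogeneous dimensions are $n=n_1+n_2$ and $Q=n_1+(1+\vk)n_2$. Balls, Muckenhoupt classes and the uncentred maximal operator $\cM$ refer to the control distance $d$, and $\cM_rf=(\cM|f|^r)^{1/r}$.

\begin{definition}
A measurable function $m(x,\eta)$ on $\R^n\times(0,\infty)$, smooth in $\eta$, belongs to $L^\infty\mathscr S^\sigma_{1-a}$ if
\[
|\partial_\eta^lm(x,\eta)|\le C_l(1+\eta)^{\frac\sigma2-(2-a)\frac l2}\qquad(l\ge0).
\]
\end{definition}

The pseudo-multiplier $\cT=m(x,G_\vk)$ is given by $\cT f(x)=[m(x_0,G_\vk)f](x)|_{x_0=x}$; see \eqref{eq:pieces}. The classes $\mathscr S^\sigma_{1-a,\delta}(G_\vk)$ of \cite{BBGG2} impose additional bounds on the $x$-derivatives. Each of them is contained in $L^\infty\mathscr S^\sigma_{1-a}$ and contains all its $x$-independent elements.

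Cubes are taken from finitely many adjacent dyadic systems, as in \cite{Lo}. A family $S$ of cubes is sparse if there are pairwise disjoint sets $E_{\mathcal Q}\subset\mathcal Q$, $\mathcal Q\in S$, with $|E_{\mathcal Q}|\ge c|\mathcal Q|$. Put
\[
\mathcal A_{r,S}f=\sum_{\mathcal Q\in S}\Big(\frac1{|\mathcal Q|}\int_{\mathcal Q}|f|^r\Big)^{1/r}\mathbf 1_{\mathcal Q}.
\]
We study the following two properties.
\begin{itemize}
\item[$(S_q)$] For every $r>q$ and every bounded compactly supported $f$, there is a sparse family $S$ with $|\cT f|\le C\mathcal A_{r,S}f$ a.e., where $c$ and $C$ do not depend on $f$.
\item[$(W_q)$] For every $q<p<\infty$ and $w\in A_{p/q}$, the operator $\cT$ is bounded on $L^p(w)$, uniformly when $[w]_{A_{p/q}}$ stays bounded.
\end{itemize}
The first implies the second, by \cite[Proposition 4.1]{Lo} and the openness of the Muckenhoupt classes. The result to be improved, and the strongest of its kind that we know of, is the following.

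\begin{theorem}[Bagchi--Basak--Garg--Ghosh \cite{BBGG2}]\label{thm:old}
Let $1\le q<2$ and $0\le\delta\le1-a$. Suppose that pseudo-multipliers of order zero are bounded on $L^2(|B(\cdot,1)|^{b})$ for $0\le b<1$. Then $(S_q)$ and $(W_q)$ hold for $m\in\mathscr S^{-Qa/q}_{1-a,\delta}(G_\vk)$.
\end{theorem}

The $L^2$ hypothesis is verified in \cite{BBGG2}, by means of \cite{BG}, when $\vk=1$ and $\delta<1-a$.

\subsection{Main result for the operator $G$}
For $1\le q<\infty$ define
\begin{equation}\label{eq:s}
\fs(q)=\max\Big\{\frac n2,\quad\frac{n-1}2+\frac1q,\quad\frac{n_2-1}2+\frac{3n_1+4}{4q},\quad\frac{n_2-2}2+\frac{n_1+1}q\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\vk=1$ and $1\le q<\infty$.
\begin{enumerate}
\item If $\sigma\le-a\fs(q)$, then $(S_q)$ and $(W_q)$ hold for every $m\in L^\infty\mathscr S^\sigma_{1-a}$. If $\sigma<-a\fs(q)$, then even $|\cT f|\lesssim\cM_qf$.
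\item If $-a\fs(q)<\sigma\le0$, then both properties fail for some $m\in L^\infty\mathscr S^\sigma_{1-a}$ independent of $x$.
\end{enumerate}
\end{theorem}

Thus, for any $\delta\ge0$, the conclusion of Theorem \ref{thm:old} holds for the class $\mathscr S^\sigma_{1-a,\delta}(G)$ if and only if $\sigma\le-a\fs(q)$. For $q<2$ we have $\fs(q)<n/q<Q/q$. On the Grushin plane, for instance, $Q/q=3/q$ is replaced by $\max\{1,\frac12+\frac1q,\frac7{4q}\}$.

The first two terms of \eqref{eq:s} are Euclidean. The last two come from caustics: a cusp formed by nearly vertical geodesics, and a focus of geodesics issuing from $x'=0$.

\subsection{Results for the operators $G_\vk$}

\begin{theorem}\label{thm:gen}
Let $\vk\ge1$ and $m\in L^\infty\mathscr S^\sigma_{1-a}$.
\begin{enumerate}
\item If $\sigma\le-an/2$, then for every compactly supported $f\in L^2$ there is a sparse family $S$ with $|\cT f|\lesssim\mathcal A_{2,S}f$ a.e.
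\item If $1\le q<2$ and $\sigma\le-an/q$, then $(S_q)$ and $(W_q)$ hold.
\item If $1\le q<\infty$ and $-a\max\{\frac n2,\frac{n-1}2+\frac1q\}<\sigma\le0$, then both properties fail for some $m$ independent of $x$.
\end{enumerate}
\end{theorem}

So the optimal order is $-an/2$ for every $\vk$ and every $q\ge2$.

\begin{remark}
Two questions are not settled here. For $\vk\ge2$ and $q<2$ there is a gap between parts (2) and (3) of Theorem \ref{thm:gen}. For $\vk=1$, $q<2$ and $\sigma=-a\fs(q)$, we do not decide whether one can also take $r=q$.
\end{remark}

\subsection{About the proofs}
The role of the topological dimension in unweighted multiplier theorems for Grushin operators was established by Martini--Sikora \cite{MS} and Martini--M\"uller \cite{MM}, and for certain higher-step operators by Dall'Ara--Martini \cite{DM1,DM2}; see also \cite{Ni,Si}. We take from \cite{MM} the dyadic decomposition in the frequency dual to $x''$, combined with weights in $x''$. The Hermite identities used there are replaced by a form of Peller's operator Bernstein inequality \cite{Pe}, which is available for every $\vk$.

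For Theorem \ref{thm:main} we express multipliers through the Schr\"odinger group and separate the periods in Mehler's formula. Such decompositions were used for $L^1$ estimates of wave kernels by Meyer \cite{Me} and M\"uller--Seeger \cite{MSe}. Here we need sharp $L^{q'}$ estimates for the kernels of arbitrary multipliers. They rest on the integrability of negative powers of the Jacobian of the exponential map (Lemma \ref{lem:jac}).

\subsection{Organisation of the paper}
\begin{itemize}
\item Section \ref{sec:pre} collects the known facts that we use.
\item Section \ref{sec:ker} contains the kernel estimates, first for $G_\vk$ and then for $G$.
\item Section \ref{sec:sparse} proves the positive statements of both theorems.
\item Section \ref{sec:sharp} proves the negative ones.
\end{itemize}

\noindent\textbf{Notation:} $A\lesssim B$ means $A\le CB$ with $C$ depending only on the fixed parameters and the symbol constants, and $A\sim B$ means $A\lesssim B\lesssim A$. A dyadic number is an integer power of $2$. The norm of $\ell^2(\mathbb Z)$ is written $|\cdot|$.

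\section{Preliminaries and basic results}\label{sec:pre}
Under the dilations $(x',x'')\mapsto(Rx',R^{1+\vk}x'')$, the operator $G_\vk$ has degree $2$ and $d$ has degree $1$. By \cite{RS},
\begin{gather}
d(x,y)\sim|x'-y'|+\min\Big\{\frac{|x''-y''|}{(|x'|+|y'|)^\vk},\,|x''-y''|^{\frac1{1+\vk}}\Big\},\label{eq:d}\\
|B(x,r)|\sim r^n(r+|x'|)^{\vk n_2},\label{eq:vol}
\end{gather}
the kernel of $\cos(s\sqrt{G_\vk})$ is supported in $\{d\le|s|\}$, and $e^{-sG_\vk}(x,y)\lesssim|B(x,\sqrt s)|^{-1}e^{-cd(x,y)^2/s}$. The last bound extends to complex times \cite[Proposition 4.1]{CCO}. In particular,
\begin{equation}\label{eq:cx}
|e^{-(1+is)G_\vk/2}(x,y)|\lesssim(1+|s|)^C|B(x,1)|^{-1}e^{-cd(x,y)^2/(1+s^2)}\qquad(s\in\R).
\end{equation}

The Fourier transform in $x''$ turns $\boldsymbol U=-i\nabla_{x''}$ into $\lambda$ and $G_\vk$ into $H_\lambda=-\Delta+|\lambda|^2V$. By scaling, $H_\lambda\ge c|\lambda|^{2/(1+\vk)}$. The kernel of $\Phi(G_\vk,\boldsymbol U)$ is
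\[
K(x,y)=(2\pi)^{-n_2}\int e^{i\lambda\cdot(x''-y'')}\Phi(H_\lambda,\lambda)(x',y')\,d\lambda .
\]

\begin{lemma}\label{lem:pl}
If $\Phi$ is $\ell^2(\mathbb Z)$-valued and $|\Phi(\eta,\lambda)|\le(1+\eta+\ell^\vk|\lambda|)^{-Q}$ for some $\ell>0$, then
\[
\|K(x,\cdot)\|_2^2\lesssim(\ell+|x'|)^{-\vk n_2},\qquad|K(x,y)|^2\lesssim(\ell+|x'|)^{-\vk n_2}(\ell+|y'|)^{-\vk n_2}.
\]
\end{lemma}
\begin{proof}
Expand in eigenfunctions of $H_\lambda$. By Plancherel's theorem and the Cauchy--Schwarz inequality, it suffices to bound
\[
\int(1+H_\lambda+\ell^\vk|\lambda|)^{-Q}(x',x')\,d\lambda=\frac1{\Gamma(Q)}\int_0^\infty s^{Q-1}e^{-s}\int e^{-s\ell^\vk|\lambda|}e^{-sH_\lambda}(x',x')\,d\lambda\,ds
\]
by $C(\ell+|x'|)^{-\vk n_2}$. The inner integral is $O(s^{-n_1/2}(s\ell^\vk)^{-n_2})$, by comparison with the free heat kernel. It is also $O(|B(x,\sqrt s)|^{-1})$. Now use \eqref{eq:vol}.
\end{proof}

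For a linear operator $\cT$, let
\[
\cM_{\cT,\alpha}f(x)=\sup_{B\ni x}\|\cT(f\mathbf 1_{\R^n\setminus\alpha B})\|_{L^\infty(B)}.
\]
We use the following case of Lorist's extension of the principle of Lerner and Ombrosi.

\begin{theorem}[{\cite[Theorem 1.1]{Lo}}]\label{thm:lo}
There is $\alpha\ge3$ with the following property. If $1\le r<\infty$ and both $\cT$ and $\cM_{\cT,\alpha}$ are of weak type $(r,r)$, then for every compactly supported $f\in L^r$ there is a sparse family $S$ with $|\cT f|\lesssim\mathcal A_{r,S}f$ a.e.
\end{theorem}

For $t\ge1$, let $\cF_t$ be the set of functions $F:\R\to\ell^2(\mathbb Z)$ supported in $[-8,8]$ with $|F^{(l)}|\le t^l$ for $l\le N$. The integer $N$ is taken as large as each statement requires. Scalar functions are included as a special case. For $f=(f_k)$ we write $F(G_\vk)f=\sum_kF_k(G_\vk)f_k$.

Choose a smooth partition $1=\sum_{j\ge0}\chi_j$ on $[0,\infty)$, with $\chi_0$ supported in $[-4,4]$ and, for $j\ge1$, with $\chi_j(4^j\cdot)$ a fixed function supported in $[1/4,4]$. Let $t_j\ge1$ be dyadic with $t_j\sim2^{ja}$. Then
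\begin{equation}\label{eq:pieces}
\cT=\sum_{j\ge0}\cT_j,\qquad\cT_jf(x)=2^{j\sigma}[F_{j,x}(4^{-j}G_\vk)f](x),
\end{equation}
where $F_{j,x}(\eta)=2^{-j\sigma}m(x,4^j\eta)\chi_j(4^j\eta)$. After a $C^N$ extension of $F_{0,x}$ to $\eta\le0$, these functions are supported in $[-4,4]$ and lie in $C\cF_{t_j}$, uniformly in $j$ and $x$. In all our positive results the series will be shown to converge absolutely a.e.

Finally, fix an even smooth function $0\le\zeta\le1$, supported in $[-3,3]$ and equal to $1$ on $[-2,2]$.

\section{Kernel estimates}\label{sec:ker}

\subsection{For multipliers of $G_\vk$}
We begin with the variant of the operator Bernstein inequality that we need.

\begin{lemma}\label{lem:bern}
Let $H(\mu)=-\Delta+\mu V$, $\mu>0$. For $F\in\cF_t$ and $k<N$,
\[
\|(\mu\partial_\mu)^kF(H(\mu))\|_{L^2\to L^2(\ell^2)}\lesssim t^k .
\]
\end{lemma}
\begin{proof}
Put $A(\mu)=(1+H(\mu))^{-1}$ and $A=A(\mu)$. The operator $C=A^{1/2}\mu VA^{1/2}$ satisfies $0\le C\le1$, and $A(\mu(1+w))=A^{1/2}(1+wC)^{-1}A^{1/2}$. This is holomorphic for $|w|<1/2$ and differs from $A$ by at most $2|w|$ in norm.

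Write $F(H(\mu))=\Phi(A(\mu))$, with $\Phi$ compactly supported and $|\Phi^{(l)}|\lesssim t^l$. A Littlewood--Paley decomposition gives $\Phi=\sum_{T=t,2t,4t,\dots}\Phi_T$, where $\Phi_T$ is entire, and is rapidly decreasing and $O((t/T)^N)$ in the strip $|\operatorname{Im}z|\le1/T$. If $\|W\|\le1/(2T)$ and $R_z=(z-A)^{-1}$, then
\[
\Phi_T(A+W)-\Phi_T(A)=\frac1{2\pi i}\int_{|\operatorname{Im}z|=1/T}\Phi_T(z)\,R_zW(1-R_zW)^{-1}R_z\,dz .
\]
Here $\|W(1-R_zW)^{-1}\|\le1/T$. By the spectral theorem $\int\|R_zf\|^2|dz|=2\pi T\|f\|^2$, and likewise for $R_z^*$. Pairing with an element of $L^2(\ell^2)$ and using Cauchy--Schwarz, we get $\|\Phi_T(A+W)\|\lesssim(t/T)^N$. Cauchy's estimates on $|w|\le1/(4T)$ now bound the $k$-th derivative by $C\sum_TT^k(t/T)^N\lesssim t^k$.
\end{proof}

For dyadic $t\ge1$ and dyadic $\ell\le t$, put
\[
P_\ell=\zeta(\ell^\vk|\boldsymbol U|),\qquad\Pi^t_\ell=P_\ell-P_{2\ell}\ \ (\ell<t),\qquad\Pi^t_t=P_t,\qquad D(t,\ell)=(t\ell^\vk)^{\frac1{1+\vk}} .
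\]
Thus $\ell\le D(t,\ell)\le t$ and $P_{\ell_0}=\sum_{\ell_0\le\ell\le t}\Pi^t_\ell$. For $F\in\cF_t$, the lower bound for $H_\lambda$ gives $F(G_\vk)=\sum_{c\le\ell\le t}F(G_\vk)\Pi^t_\ell$, the terms with $\ell<c$ being zero.

\begin{proposition}\label{prop:top}
Let $F\in\cF_t$, let $K$ be the kernel of $F(G_\vk)\Pi^t_\ell$, and let $D=D(t,\ell)$. For $1\le q\le2$ and $M\ge0$,
\[
|B(x,D)|^{1/q}\,\big\|(1+d(x,\cdot)/D)^MK(x,\cdot)\big\|_{q'}\lesssim(D^{n_1}t^{n_2})^{1/q}.
\]
\end{proposition}
\begin{proof}
By H\"older's inequality it suffices to treat $q=1$ and $q=2$. Let $M'$ be much larger than $M$.

\step{Case 1 ($\ell=t$)} Given $R\ge1$, smoothly truncate the Fourier transforms of $\omega\mapsto F(\omega^2)$ and of $\zeta(|\cdot|)$ to balls of radii $Rt$ and $R$, using even cut-offs equal to $1$ near the origin. Call the resulting functions $F^R$ and $\zeta^R$. By finite propagation speed and \eqref{eq:d}, the kernel of $F^R(\sqrt{G_\vk})\zeta^R(t^\vk\boldsymbol U)$ is supported in $\{d\le CRt\}$. Moreover,
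\[
|F(\eta)\zeta(t^\vk|\lambda|)-F^R(\sqrt\eta)\zeta^R(t^\vk\lambda)|\lesssim R^{-M'}(1+\eta+t^\vk|\lambda|)^{-Q}.
\]
So $K$ obeys the bounds of Lemma \ref{lem:pl}, with an extra factor $R^{-M'}$ on $\{d>CRt\}$. Sum over dyadic $R$, using \eqref{eq:vol} and $t+|x'|\lesssim(t+|y'|)(1+d(x,y)/t)$.

\step{Case 2 ($c\le\ell<t$)} Here $|\lambda|\sim\ell^{-\vk}$. With $\tilde F(\eta)=e^{2\eta}F(\eta)$, write
\[
k_\lambda:=F(H_\lambda)(x',\cdot)=e^{-H_\lambda}\tilde F(H_\lambda)\big[e^{-H_\lambda}(x',\cdot)\big].
\]
By the Feynman--Kac formula, the kernel of $e^{-H(\mu)}$ is holomorphic in $\operatorname{Re}\mu>0$ and is dominated there by that of $e^\Delta$. Its derivatives $(\mu\partial_\mu)^k$ at $\mu>0$ therefore have Gaussian bounds too. Lemma \ref{lem:bern} gives
\begin{equation}\label{eq:k1}
\|\partial_\lambda^\alpha k_\lambda\|_{q'}\lesssim(t\ell^\vk)^{|\alpha|}\qquad(|\alpha|\le M').
\end{equation}
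Separating the Brownian paths which stay within $|x'|/2$ of $x'$, we also have
\[
e^{-H_\lambda}1(x')\lesssim e^{-c|x'|^2}+e^{-c(|x'|/\ell)^{2\vk}}\lesssim(1+|x'|/\ell)^{-2M'}.
\]
Since $|e^{-H_\lambda}f|^2\le(e^{-H_\lambda}1)(e^\Delta|f|^2)$, the operator $(1+|\cdot|/\ell)^{M'}e^{-H_\lambda}$ is uniformly bounded from $L^2$ to $L^2$ and to $L^\infty$. Applying this to both heat factors gives
\begin{equation}\label{eq:k2}
\|(1+(|x'|+|\cdot|)/\ell)^{M'}k_\lambda\|_{q'}\lesssim1 .
\end{equation}

Let $W=1+(|x'|+|y'|)/\ell+|x''-y''|/(t\ell^\vk)$. Integrate by parts in $\lambda$, and use Plancherel's theorem if $q=2$. Then \eqref{eq:k1} and \eqref{eq:k2} yield $\|W^{M'}K(x,\cdot)\|_{q'}\lesssim\ell^{-\vk n_2/q}$. Finally,
\[
d(x,y)\lesssim DW,\qquad|B(x,D)|\lesssim D^QW^{\vk n_2},\qquad D^Q\ell^{-\vk n_2}=D^{n_1}t^{n_2}.\qedhere
\]
\end{proof}

Define
\[
\langle f\rangle_{q,y,D}=\Big(\frac1{|B(y,D)|}\int|f(z)|^q\,(1+d(y,z)/D)^{-Q-2}\,dz\Big)^{1/q}\lesssim\cM_qf(y).
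\]
For $F\in\cF_t$ and $1\le q\le2$, the proposition and H\"older's inequality give
\begin{equation}\label{eq:piece}
|F(G_\vk)\Pi^t_\ell f(y)|\lesssim t^{n/q}(D/t)^{1/q}\langle f\rangle_{q,y,D},\qquad D=D(t,\ell).
\end{equation}
Summing over $\ell$, we obtain
\begin{equation}\label{eq:top}
|F(G_\vk)f|\lesssim t^{n/q}\cM_qf .
\end{equation}

\subsection{For multipliers of $G$}
In this subsection $\vk=1$, so that $Q=n_1+2n_2$. Put
\[
p_*=\min\Big\{3,\frac{2n_1}{n_1-1}\Big\},\qquad\gamma_*=\max\Big\{\frac14,\frac{n_1-1}2\Big\}.
\]
For $1\le q\le2$ and $p=q'$, formula \eqref{eq:s} reads
\begin{equation}\label{eq:s2}
\fs(q)=\frac{n+1}2-\frac1p+\gamma_*\Big(1-\frac{p_*}p\Big)_+ .
\end{equation}

\begin{proposition}\label{prop:sharp}
Let $1\le q\le2$ and $\epsilon>0$. If $F\in\cF_t$ is scalar and supported in $[1/4,4]$, then $|F(G)f|\lesssim_\epsilon t^{\fs(q)+\epsilon}\cM_qf$.
\end{proposition}

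The exponent $p_*$ comes from the next lemma. Up to normalisation, $J\sin^{n_1-1}\theta$ is the Jacobian of the exponential map and $L$ is the length of the geodesic, though we shall not use this interpretation.

\begin{lemma}\label{lem:jac}
Let $X\in\R^{n_1}$, $L>0$ and $C_0\ge1$. For $v\in\R^{n_1}$ put
\[
E=|X|^2+|v|^2,\qquad\theta=L/\sqrt E,\qquad J=(E/\theta+X\cdot v)\sin\theta-|v|^2\cos\theta .
\]
If $2\le p<p_*$, then
\[
\int_{\{C_0^{-1}\le E\le C_0,\ \theta\ge2\}}\big(|\sin\theta|^{n_1-1}|J|\big)^{1-p/2}\,dv\lesssim_{p,C_0}\log(2+L).
\]
\end{lemma}
\begin{proof}
Fix the direction of $v$ and use $\xi=|v|^2$ as the variable. It ranges over a subinterval of $[0,C_0]$, and we may assume $L\gtrsim1$. Let
\[
\kappa=E/\theta\sim1/L,\qquad P=\kappa+X\cdot v,\qquad Z=P+i\xi,\qquad\varphi=\arg Z-\theta,
\]
with $\arg Z\in(0,\pi)$. Then $|J|=|Z||\sin\varphi|$ and $|Z|\lesssim1$. From $\theta'=-1/(2\kappa)$ and $\xi P'=\frac{3\xi}{2\theta}+\frac12(P-\kappa)$ we obtain, using $\theta\ge2$,
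\begin{align*}
2\kappa|Z|^2\varphi'&=P^2+\xi^2+\kappa P+\kappa^2-3\kappa\xi/\theta\\
&\ge(P+\tfrac12\kappa)^2+(\xi-\tfrac34\kappa)^2+\tfrac3{16}\kappa^2\gtrsim|Z|^2+\kappa^2 .
\end{align*}
Hence $|Z|\varphi'\gtrsim1+|Z|/\kappa\gtrsim1+L\xi\gtrsim1+\varphi-\inf\varphi$. The range of $\varphi$ has length $O(L)$. So for $0\le b<1$,
\begin{equation}\label{eq:ray}
\int|J|^{-b}d\xi\lesssim\int\frac{|\sin\varphi|^{-b}\,d\varphi}{1+\varphi-\inf\varphi}\lesssim\log(2+L),\qquad\int|\sin\theta|^{-b}d\xi\lesssim1,
\end{equation}
the second bound because $|\theta'|\sim L$.

Let $e=p/2-1$ and $\beta=|\sin\theta|$. The condition $p<p_*$ says that $2e<1$ and $(n_1-1)e<1$. In polar coordinates the integrand is $\xi^{n_1/2-1}\beta^{-(n_1-1)e}|J|^{-e}$. We bound it by Young's inequality.
\begin{itemize}
\item If $n_1=1$, it is at most $\xi^{-1/2-e}+|J|^{-1/2-e}$.
\item If $n_1=2$, it is at most $\beta^{-2e}+|J|^{-2e}$.
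\item If $n_1\ge3$, the definition of $J$ gives $\xi\lesssim\beta+|J|$. Thus $\xi^{n_1/2-1}\lesssim\beta^e+|J|^e$, and the integrand is $O(\beta^{-(n_1-1)e}+|J|^{-(n_1-1)e})$.
\end{itemize}
In each case \eqref{eq:ray} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $p=q'$, fix $x$, and take $\epsilon$ small.

\step{Step 1 (Reduction to one time scale)} Write
\[
F(\eta)=\int\phi(s)e^{-(1+is)\eta/2}ds,\qquad\phi(s)=\frac1{4\pi}\int F(\eta)e^{(1+is)\eta/2}d\eta .
\]
Then $\|\phi\|_2\lesssim1$ and $|\phi(s)|\lesssim(t/|s|)^N$. Decompose smoothly into dyadic ranges $|s|\sim T$. By \eqref{eq:cx}, bounded $|s|$ and the ranges with $T\ge t^{1+\epsilon}$ contribute $O(\cM f(x))$. Negative $s$ reduces to positive $s$ by complex conjugation. So let $\phi_T=\phi\,\chi(\cdot/T)$, with $\chi$ smooth and supported in $[1/2,2]$, and let $K$ be the kernel of $\int\phi_T(s)e^{-(1+is)G/2}ds$. It suffices to show, for $T\ge T_0(\epsilon)$, that
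\begin{equation}\label{eq:goal}
\int|K(x,y)f(y)|\,dy\la T^{\fs(q)}\cM_qf(x).
\end{equation}
Here $A\la B$ means $A\le C_\epsilon T^{C\epsilon}B$, with $C$ independent of $\epsilon$. By \eqref{eq:cx} we may restrict $y$ to $B(x,T^{1+\epsilon})$. A contribution to $K$ of size $O(T^{-3Q}(1+|x'|)^{-n_2})$ can then be discarded; we call it \emph{negligible}.

Use the variable $\tau=T/s$, and put $h(\tau)=T^{1/2}\phi_T(T/\tau)$ and $\check h(z)=\int h(\tau)e^{i\tau z}d\tau$. Then $\|\check h\|_2\lesssim1$. Inserting the definition of $\phi$ produces the phase $T\eta/(2\tau)+\tau z$ with $\eta\in[1/4,4]$. Integration by parts in $\tau$ shows that $\check h(z)$ decays rapidly in $T+|z|$ outside $[T/64,16T]$. With $M$ large, let
\[
g=|\check h|*(1+T^{-5\epsilon}|\cdot|)^{-M}.
\]
Then
\begin{equation}\label{eq:g}
\|g\|_2\la1,\qquad g(z)\sim g(z')\ \text{ if }|z-z'|\le1,\qquad g(z)\lesssim T^{-M/2}\ \text{ unless }z\sim T .
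\end{equation}
By the convolution theorem,
\begin{equation}\label{eq:tau}
\Big|\int h(\tau)b(\tau)e^{i\tau z}d\tau\Big|\lesssim g(z)\quad\text{if }|b^{(l)}|\lesssim T^{5\epsilon l}\text{ on }[1/4,4]\text{ for }l\le M .
\end{equation}

\step{Step 2 (Mehler's formula)} Put $u=x''-y''$, $r=|\lambda|$, $\theta=rs$, $w=(r+i\theta)/2$ and $A_\pm=|x'\pm y'|^2$. We have $K=(2\pi)^{-n_2}\iint\phi_T(s)e^{i\lambda\cdot u}\mathcal K\,d\lambda\,ds$, where $\mathcal K$ is the kernel of $e^{-(1+is)H_\lambda/2}$:
\begin{equation}\label{eq:mehler}
\mathcal K=\Big(\frac r{2\pi\sinh2w}\Big)^{n_1/2}e^{-\frac r4(A_-\coth w+A_+\tanh w)}=\Big(\frac r{2\pi\sinh2w}\Big)^{n_1/2}e^{irS-\mathcal E}.
\end{equation}
The second form follows from the addition formulas, with
\begin{gather*}
S=\tfrac14\big(A_-\cot\tfrac\theta2-A_+\tan\tfrac\theta2\big),\qquad E_-=\frac{A_-}{4\sin^2\frac\theta2},\qquad E_+=\frac{A_+}{4\cos^2\frac\theta2},\\
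\mathcal E=\frac{rE_-}{\coth\frac r2-i\cot\frac\theta2}+\frac{rE_+}{\coth\frac r2+i\tan\frac\theta2}.
\end{gather*}

Split $K=K^0+\sum_{\Theta}K^\Theta$, over dyadic $\Theta\ge1$, by inserting $\zeta(\theta)$ and $\zeta(\theta/2\Theta)-\zeta(\theta/\Theta)$. Put $\ell=T/\Theta$. Each piece is the kernel of a joint multiplier, equal to $e^{-\eta/2}$ times the convolution of $e^{\eta/2}F$ with an $L^1$-normalised Schwartz bump of width $1/T$. This multiplier is $O(e^{-\eta/2})$, and is $O(T^{-M}e^{-\eta/2})$ for $\eta\ge5$. It is supported in $r\le6/T$ for $K^0$, and in $1\le\ell r\le12$ for $K^\Theta$. Lemma \ref{lem:pl} gives
\begin{equation}\label{eq:L2}
\|K^0(x,\cdot)\|_2\lesssim(T+|x'|)^{-n_2/2},\qquad\|K^\Theta(x,\cdot)\|_2\lesssim\ell^{-n_2/2}.
\end{equation}
Since $H_\lambda\ge r$, the same lemma shows that the sum of the pieces with $\ell\le1/8$ is negligible. There remain $O(\log T)$ pieces.

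\step{Step 3 (The piece $K^0$)} Put $\vartheta=s\lambda$, $R^2=A_-+A_+=2|x'|^2+2|y'|^2$ and $\mu=T/(T+R)$. Then
\[
K^0=\int\phi_T(s)s^{-n_1/2-n_2}\int_{|\vartheta|\le3}e^{i(\Psi(\vartheta)+\vartheta\cdot u)/s}\,b(\vartheta,s)\,d\vartheta\,ds,\qquad\Psi=\theta S,
\]
with $b=c\,\zeta(\theta)(\theta/\sinh2w)^{n_1/2}e^{-\mathcal E}$. Here $\mathcal E=s^{-2}(A_-e_-+A_+\theta^2e_+)$, where $e_\pm$ are smooth functions of $(\theta^2,1/s)$ with $\operatorname{Re}e_\pm\sim1$. Therefore
\[
|\partial_\vartheta^\alpha(s\partial_s)^lb|\lesssim\mu^{-|\alpha|}e^{-c|\vartheta|^2/\mu^2}.
\]
The Taylor series of $\cot$ and $\tan$ give $\Psi=A_-/2-\sum_{k\ge1}(c_kA_-+c_k'A_+)|\vartheta|^{2k}$ with $c_k,c_k'>0$. Thus $\nabla^2\Psi\le-cR^2$, and $\Psi$ and its derivatives are $O(R^2)$.

Suppose that $R\le c_1T$ with $c_1$ small. Then $K^0$ is negligible: integrate by parts in $\vartheta$ if $|u|\ge c_1T^2$, and use \eqref{eq:tau} and \eqref{eq:g} otherwise. If $R>c_1T$, stationary phase in the variable $\vartheta/\mu$ bounds the inner integral by $CT^{n_2/2}R^{-n_2}$. As $\|\phi_T\|_1\lesssim T^{1/2}$, in all cases
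\[
|K^0|\lesssim T^{(1-n)/2}(T+|x'|)^{-n_2}.
\]
Together with \eqref{eq:L2} this gives $|B(x,T)|^{1/q}\|K^0(x,\cdot)\|_p\lesssim T^{(n+1)/2-1/p}$. So $K^0$ satisfies \eqref{eq:goal}.

\step{Step 4 (Rescaling $K^\Theta$)} Now $2\Theta\le\theta\le6\Theta$ and $r=\theta\tau/T\sim1/\ell\lesssim1$. Put $X=x'/\ell$ and $Y=y'/\ell$. From now on $A_\pm$, $S$ and $E_\pm$ are formed with $X,Y$, so the exponents in \eqref{eq:mehler} acquire a factor $\ell^2$, which we include in $\mathcal E$. Put $E=E_-+E_+$ and $\beta=|\sin\theta|$.

The angular integral of $e^{i\lambda\cdot u}$ equals $\sum_\pm e^{\pm ir|u|}a_\pm(r|u|)$, where $a_\pm$ are symbols of order $-(n_2-1)/2$. Since $dr\,ds=d\theta\,d\tau/\tau$,
\begin{gather*}
K^\Theta=\ell^{1-n_2-n_1/2}\,T^{-1/2}\sum_{\nu=\pm|u|/(T\ell)}(1+T|\nu|)^{-\frac{n_2-1}2}I(Y,\nu),\\
I(Y,\nu)=\iint h(\tau)e^{i\tau\ell\theta\nu}\,\ell^{n_1/2}\mathcal K\,a_\nu(\theta,\tau)\,d\theta\,d\tau .
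\end{gather*}
The amplitudes $a_\nu$ are supported in $2\Theta\le\theta\le6\Theta$ and have uniformly bounded derivatives. Write $I=I_0+I_1$, where $I_0$ carries the cut-off $\zeta(\ell T^{-5\epsilon}\sin\theta)$.

Steps 5 and 6 will show that both parts are negligible unless
\begin{equation}\label{eq:loc}
|X|+|Y|\la1\quad\text{and}\quad\nu\sim1 .
\end{equation}
All norms below are taken over this region. There $d(x,y)\la(T\ell)^{1/2}$, and the corresponding ball has measure $\la(T\ell)^{Q/2}$. So \eqref{eq:goal} follows once we prove
\begin{equation}\label{eq:goal2}
\cN_p(K^\Theta):=(T\ell)^{Q/(2q)}\|K^\Theta(x,\cdot)\|_p\la T^{\fs(q)} .
\end{equation}
In the region \eqref{eq:loc}, $dy$ corresponds to $\ell^{n_1}(T\ell)^{n_2}dY\,d\nu$, and so $\cN_p\lesssim T^{n/2}\ell\,\Theta^{-n_1/(2p)}\|I\|_{L^p(dYd\nu)}$. For any part of $I$ and the corresponding part of $K^\Theta$, it follows that
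\begin{equation}\label{eq:conv}
\|I\|_p\la\Lambda\,(\Theta/\ell)^{1/2}\ell^{-1/p}\quad\Longrightarrow\quad\cN_p\la\Lambda\,T^{\frac{n+1}2-\frac1p}\,\Theta^{\frac{2-n_1}{2p}} .
\end{equation}

\step{Step 5 (Estimate of $I_0$)} Here $\beta\le3T^{5\epsilon}/\ell$, and we use the first form of \eqref{eq:mehler}. We have $|\sinh2w|\sim r+\beta$ and
\[
r\ell^2\operatorname{Re}\coth w\sim(r^2+\sin^2\tfrac\theta2)^{-1},\qquad r\ell^2\operatorname{Re}\tanh w\sim(r^2+\cos^2\tfrac\theta2)^{-1}.
\]
So $I_0$ is negligible unless $|X|+|Y|\la1$ and $\min_\pm|X\pm Y|\la1/\ell$. Also
\[
|(r\partial_r)^l\coth w|\lesssim|\coth w|=\frac{|\sinh2w|}{\sinh r}\operatorname{Re}\coth w\lesssim T^{5\epsilon}\operatorname{Re}\coth w,
\]
and the same holds for $\tanh w$. Hence $|\partial_\tau^l\mathcal K|\lesssim T^{5\epsilon l}$, and \eqref{eq:tau} gives
\[
|I_0|\lesssim\ell^{n_1/2}\int_{\theta\sim\Theta,\ \beta\le3T^{5\epsilon}/\ell}g(\ell\theta\nu)\,d\theta .
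\]
This is negligible unless $\nu\sim1$. In that case write $\theta=k\pi+\theta'$ with $|\theta'|\la1/\ell$, and apply Cauchy--Schwarz in $k$. By \eqref{eq:g} the integral is $\la\Theta^{1/2}/\ell$. By Minkowski's inequality its $L^2(d\nu)$ norm is $\la\Theta\ell^{-1}T^{-1/2}=\Theta^{1/2}\ell^{-3/2}$. Since $Y$ lies in a set of measure $\la\ell^{-n_1}$, the hypothesis of \eqref{eq:conv} holds for $I_0$ with
\begin{equation}\label{eq:I0}
\Lambda=\ell^{\frac{n_1-1}2-\frac{n_1}p}\qquad(2\le p\le\infty).
\end{equation}

\step{Step 6 (A pointwise bound for $I_1$)} Here $\beta\ge T^{5\epsilon}/\ell$. Consequently $\operatorname{Re}\mathcal E\sim E$ and $|\partial_\theta^k\partial_\tau^l\mathcal E|\lesssim\beta^{-k}E$. The second form of \eqref{eq:mehler} gives
\[
I_1=\iint h(\tau)e^{i\tau\Phi(\theta)}b(\theta,\tau)\,d\theta\,d\tau,\qquad\Phi=\ell\theta(\nu+S/\Theta),
\]
with $|\partial_\theta^k\partial_\tau^lb|\lesssim\beta^{-n_1/2-k}e^{-cE}$.

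Primes now denote $\theta$-derivatives with $X,Y,\nu$ fixed. We have $S'=-E/2$ and $|S|\le E/2$. With $c_-=\cot\frac\theta2$ and $c_+=-\tan\frac\theta2$, one finds $E_\pm'=-c_\pm E_\pm$ and $E_\pm''=\frac12(1+3c_\pm^2)E_\pm$. Thus
\[
|E'|\le\min\{\beta,3^{-1/2}\}E'',\qquad E''\lesssim\beta^{-2}E,\qquad|E^{(k)}|\lesssim\beta^{2-k}E''\quad(k\ge2).
\]
Moreover, $E''$ is convex on each interval $(k\pi,(k+1)\pi)$, since $\sin^{-2}z=\sum_j(z-j\pi)^{-2}$. Using $\theta\ge2>\sqrt3$, we obtain
\begin{gather}
\Phi'=\ell\Big(\nu+\frac{2S-\theta E}{2\Theta}\Big),\qquad\Phi-\theta\Phi'=\frac{\ell\theta^2E}{2\Theta},\label{eq:Phi1}\\
-\Phi''=\frac\ell{2\Theta}(2E+\theta E'),\qquad-\Phi'''=\frac\ell{2\Theta}(3E'+\theta E'')\sim\ell E'',\label{eq:Phi2}
\end{gather}
and $|\Phi^{(k)}|\lesssim\beta^{3-k}|\Phi'''|$ for $k\ge3$. Define the local scale
\[
\varrho=\big(\beta^{-12}+(\Phi'')^6+(\Phi''')^4\big)^{-1/12}.
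\]
Then $\varrho\le\beta$, $|\Phi^{(k)}|\lesssim\varrho^{-k}$ for $k\ge2$, and $|\varrho^{(k)}|\lesssim\varrho^{1-k}$.

The operator $(1+\varrho^2\Phi'^2)^{-1}(1-i\tau^{-1}\varrho^2\Phi'\partial_\theta)$ fixes $e^{i\tau\Phi}$. By the bounds just listed, each integration by parts with it gains a factor $(1+\varrho|\Phi'|)^{-1}$. Do this sufficiently many times, and then apply \eqref{eq:tau} and \eqref{eq:g}. Since $2E\ge|X|^2+|Y|^2$, we get, up to negligible terms,
\[
|I_1|\lesssim\int_\Omega\beta^{-n_1/2}g(\Phi)\,d\theta,
\]
where
\[
\Omega=\Omega(Y,\nu)=\big\{\theta\in[2\Theta,6\Theta]:\ \beta\ge T^{5\epsilon}/\ell,\ \ E\le T^\epsilon,\ \ \varrho|\Phi'|\le T^\epsilon,\ \ \Phi\sim T\big\}.
\]
On $\Omega$ we have $|\Phi''|\lesssim\ell E/\beta$ and $|\Phi'''|\lesssim\ell E/\beta^2$. Hence $\varrho^{-1}\lesssim\ell T^{-2\epsilon}$ and $|\Phi'|\lesssim\ell T^{-\epsilon}$. So \eqref{eq:Phi1} forces first $E\sim1$ and then $\nu\sim1$. This completes the proof of \eqref{eq:loc}.

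Put $d\mathfrak m=\varrho^{-1}\mathbf 1_\Omega\,d\theta$ and $\fj=\beta^{n_1}/(\ell\varrho^2)$. The bound becomes
\begin{equation}\label{eq:I1}
|I_1|\lesssim\ell^{-1/2}\int\fj^{-1/2}g(\Phi)\,d\mathfrak m .
\end{equation}

\step{Step 7 (Three estimates for $\mathfrak m$)} We claim that
\begin{gather}
\mathfrak m\big((k\pi,(k+1)\pi)\big)\la1\quad\text{for every }k,\label{eq:m1}\\
\int g(\Phi)^2\,d\mathfrak m\la1,\label{eq:m2}\\
\iiint\fj^{-p/2}g(\Phi)^2\,d\mathfrak m\,dY\,d\nu\la\ell^{-1}\qquad(2\le p<p_*).\label{eq:m3}
\end{gather}
Since $1/\ell\lesssim\varrho\le1$ on $\Omega$, we may restrict to $\varrho\sim\varrho_0$ for one dyadic number $\varrho_0$.

For \eqref{eq:m1}, note that at each such point $\beta\lesssim\varrho_0$, or $|\Phi''|\gtrsim\varrho_0^{-2}$, or $\ell E''\gtrsim\varrho_0^{-3}$. The first condition defines a set of length $O(\varrho_0)$. Each of the others defines at most two intervals, because $\Phi''$ is monotone and $E''$ is convex. On those intervals the set $\{|\Phi'|\lesssim T^\epsilon/\varrho_0\}$ has length $O(T^\epsilon\varrho_0)$, by the lower bound for $|\Phi''|$ or $|\Phi'''|$. This proves \eqref{eq:m1}. In particular, $\mathfrak m(\Omega)\la\Theta$.

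On $\Omega\cap(k\pi,(k+1)\pi)$ we have $\Phi=k\pi\ell\nu+O(\ell)$. These ranges of $\Phi$ have bounded overlap, so \eqref{eq:m2} follows from \eqref{eq:m1} and \eqref{eq:g}.

For \eqref{eq:m3}, define $v$ by $Y=X\cos\theta+v\sin\theta$. Then $E=|X|^2+|v|^2$ and $v'=X-v\cot\theta$. With $J$ as in Lemma \ref{lem:jac}, formula \eqref{eq:Phi2} becomes $-\Phi''\sin\theta=\ell\theta J/\Theta$. Therefore
\begin{equation}\label{eq:jJ}
\fj\ge\beta^{n_1}|\Phi''|/\ell\sim\beta^{n_1-1}|J| .
\end{equation}
Change variables from $(\theta,Y,\nu)$ to $(L,v,z)$, where $L=\theta\sqrt E\sim\Theta$ and $z=\Phi$. We have
\[
\varrho^{-1}d\theta\,dY\,d\nu\sim\varrho^{-1}\beta^{n_1}T^{-1}\,dL\,dv\,dz\sim\ell\varrho_0T^{-1}\,\fj\,dL\,dv\,dz .
\]
By \eqref{eq:Phi1}, $|z-\ell L^2/(2\Theta)|\la\Theta/\varrho_0$. For fixed $z$, this confines $L$ to an interval of length $\la\Theta/(\ell\varrho_0)$. Integrate first in $v$, using \eqref{eq:jJ} and Lemma \ref{lem:jac}, then in $L$, and then in $z$. The result is $\la\Theta T^{-1}\|g\|_2^2\la\ell^{-1}$.

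\step{Step 8 (Conclusion)} First let $p=\infty$. If $n_1\ge2$, then $\fj\ge\beta^{n_1-2}/\ell\ge T^{1-n_1}$ on $\Omega$. If $n_1=1$, then \eqref{eq:Phi2} and $|E'|\le\beta E''$ give
\[
\ell/\Theta\lesssim|\Phi''|+\beta|\Phi'''|\le2\beta^2\varrho^{-4}=2\ell^2\fj^2,
\]
so that $\fj\gtrsim T^{-1/2}$. In both cases $\fj^{-1/2}\lesssim T^{\gamma_*}$. Also $\int g(\Phi)\,d\mathfrak m\la\Theta^{1/2}$, by \eqref{eq:m1} and \eqref{eq:m2}. So \eqref{eq:conv}, \eqref{eq:I0} and \eqref{eq:I1} yield
\begin{equation}\label{eq:inf}
\cN_\infty(K^\Theta)\la T^{\frac{n+1}2+\gamma_*}.
\end{equation}

Next let $2\le p<p_*$. We claim that
\begin{equation}\label{eq:small}
\cN_p(K^\Theta)\la T^{\frac{n+1}2-\frac1p}.
\end{equation}
For $\Omega'\subset\Omega$, H\"older's inequality gives
\begin{equation}\label{eq:hold}
\int_{\Omega'}\fj^{-1/2}g\,d\mathfrak m\le\Big(\int\fj^{-p/2}g^2\,d\mathfrak m\Big)^{\frac1p}\Big(\int g^2\,d\mathfrak m\Big)^{\frac12-\frac1p}\mathfrak m(\Omega')^{\frac12}.
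\end{equation}
Take $\Omega'=\Omega$. By Step 7, $I_1$ satisfies the hypothesis of \eqref{eq:conv} with $\Lambda=1$. So does $I_0$, by \eqref{eq:I0}. This proves \eqref{eq:small} when $n_1\ge2$, and also when $\Theta$ is bounded.

There remains the case $n_1=1$ with $\Theta$ large. Take $\Omega'=\{\theta\in\Omega:\fj\le1/\Theta\}$, and put $\tilde v=v\cos\theta-X\sin\theta$. Then $E=X^2+v^2=Y^2+\tilde v^2$ and $J=E\theta^{-1}\sin\theta-v\tilde v$. On $\Omega'$, \eqref{eq:jJ} therefore gives
\[
0\le E-\max\{X^2,Y^2\}=\min\{v^2,\tilde v^2\}\le|v\tilde v|\lesssim1/\Theta .
\]
Moreover, $|\Phi'|/\ell\le T^\epsilon/(\ell\varrho)\le T^\epsilon\fj\le T^\epsilon/\Theta$. By \eqref{eq:Phi1},
\[
\theta\max\{X^2,Y^2\}=2\Theta\nu+O(T^\epsilon),\qquad\max\{X^2,Y^2\}\sim1 .
\]
So $\Omega'$ lies in an interval of length $O(T^\epsilon)$, and $\mathfrak m(\Omega')\la1$.

Write $|K^\Theta|\le K_1+K_2$, where $K_2$ is the contribution of $\Omega'$ to \eqref{eq:I1}. By \eqref{eq:hold} we may use $\Lambda=\Theta^{-1/2}$ for $K_2$ in \eqref{eq:conv}, so $K_2$ satisfies \eqref{eq:small}. On $\Omega\setminus\Omega'$ we have $\fj^{-1/2}\le\Theta^{1/2}$. With \eqref{eq:I0}, this gives $\cN_\infty(K_1)\la T^{(n+1)/2}\Theta^{1/2}$. On the other hand, \eqref{eq:L2} gives $\cN_2(K^\Theta)\lesssim T^{n/2}\Theta^{-1/4}$. Hence
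\[
\cN_p\big(\min\{|K^\Theta|,K_1\}\big)\la T^{\frac{n+1}2-\frac1p}\,\Theta^{\frac12-\frac3{2p}} .
\]
Since $p<3$ and $|K^\Theta|\le\min\{|K^\Theta|,K_1\}+K_2$, this proves \eqref{eq:small}.

Finally, interpolate by H\"older's inequality between \eqref{eq:inf} and \eqref{eq:small}, with the exponent in the latter close to $p_*$. In view of \eqref{eq:s2}, we obtain \eqref{eq:goal2} for all $2\le p\le\infty$.
\end{proof}

\section{Sparse domination results}\label{sec:sparse}

\subsection{Estimates for the grand maximal truncated operator}
At the order $-an/2$, the bounds \eqref{eq:top} for the operators $\cT_j$ cannot be summed. We recover summability by writing each multiplier as a superposition of smoother ones. This is the reason for allowing $\ell^2$-valued multipliers.

\begin{lemma}\label{lem:grand}
Let $\vk\ge1$, $m\in L^\infty\mathscr S^{-an/2}_{1-a}$ and $\alpha\ge3$. For every $f\in L^2$ there is a function $g$ with $\|g\|_2\lesssim\|f\|_2$ such that
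\[
\sum_j|\cT_jf|\lesssim\cM_2g,\qquad\cM_{\cT,\alpha}f\lesssim\cM_2f+\cM_2g .
\]
\end{lemma}
\begin{proof}
Let $F\in\cF_t$ be scalar and supported in $[-4,4]$, and let $1\le\ft\le t$. Expand the function $\xi\mapsto F(\xi)\zeta(3\ft(\xi-\eta))$ in a Fourier series on $|\xi-\eta|\le\pi/\ft$, and evaluate at $\xi=\eta$:
\[
F(\eta)=\sum_{k\in\mathbb Z}F_k(\eta)e^{ik\ft\eta},\qquad F_k(\eta)=\frac\ft{2\pi}\int F(\xi)\zeta(3\ft(\xi-\eta))e^{-ik\ft\xi}\,d\xi .
\]
The numbers $F_k^{(l)}(\eta)$ are the Fourier coefficients of a function of size $O(\ft^l)$ whose derivative is $O(t\,\ft^l)$. By Parseval's identity,
\begin{equation}\label{eq:chop}
\big((1+|k|\ft/t)F_k\big)_{k\in\mathbb Z}\in C\cF_\ft .
\end{equation}

Let $f_j$ be the spectral projection of $f$ onto the support of $\chi_j$. For dyadic $1\le\ft\le t_j$, set
\[
f_{j,\ft}=\Big(\frac{e^{ik\ft4^{-j}G_\vk}f_j}{1+|k|\ft/t_j}\Big)_{k\in\mathbb Z},\qquad g=\Big(\sum_{j,\ft}(\ft/t_j)^{3/2}|f_{j,\ft}|^2\Big)^{1/2}.
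\]
Since $\|f_{j,\ft}\|_2^2\lesssim(t_j/\ft)\|f_j\|_2^2$, we have $\|g\|_2\lesssim\|f\|_2$.

Fix $j$, write $t=t_j$, and dilate by $2^j$ so that $4^{-j}G_\vk$ becomes $G_\vk$. We keep the same names for the dilated objects; maximal functions commute with dilations. For each $y$, apply \eqref{eq:piece} to the multiplier \eqref{eq:chop} formed from $F_{j,y}$, acting on $f_{j,\ft}$. As $n/2-3/4\ge1/4$, we get
\begin{equation}\label{eq:gain}
|\cT_j\Pi^\ft_\ell f(y)|\lesssim(\ft/t)^{1/4}(D/\ft)^{1/2}\langle g\rangle_{2,y,D},\qquad D=D(\ft,\ell).
\end{equation}
Taking $\ft=1$ and summing over $\ell$ gives $|\cT_jf|\lesssim t_j^{-1/4}\cM_2g$. This proves the first assertion.

Let $x,y$ lie in a ball $B$ whose radius was $r$ before the dilation and is now $r_j=2^jr$. Put $f^0=f\mathbf 1_{\alpha B}$ and $f^\infty=f-f^0$. By \eqref{eq:vol} and a decomposition into annuli,
\begin{gather}
\langle f^\infty\rangle_{2,y,D}\lesssim\min\{1,D/r_j\}\,\cM_2f(x)\qquad(D>0),\label{eq:av1}\\
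\langle f^0\rangle_{2,y,D}\lesssim(r_j/D)\,\cM_2f(x),\qquad\langle g\rangle_{2,y,D}\lesssim\cM_2g(x)\qquad(D\ge r_j).\label{eq:av2}
\end{gather}

\step{Case 1 ($r_j\ge t$)} By \eqref{eq:piece} and \eqref{eq:av1}, $|\cT_jf^\infty(y)|\lesssim(t/r_j)\cM_2f(x)$.

\step{Case 2 ($r_j<t$)} Let $\varepsilon=\max\{r_j,1\}/t$. Let $\ft$ be the least dyadic number with $\ft\ge\varepsilon^{1/2}t$, and let $\ell_0\le\ft$ be the least dyadic number with $D(\ft,\ell_0)\ge\varepsilon t$. Then $\varepsilon t\le D(t,\ell_0)\lesssim\varepsilon^{1/2}t$. Write
\[
\cT_jf^\infty=\sum_{\ell<\ell_0}\cT_j\Pi^t_\ell f^\infty-\sum_{\ell_0\le\ell\le t}\cT_j\Pi^t_\ell f^0+\sum_{\ell_0\le\ell\le\ft}\cT_j\Pi^\ft_\ell f ,
\]
and evaluate at $y$. By \eqref{eq:piece} and \eqref{eq:av1}, the first sum is $O(\varepsilon^{1/4}\cM_2f(x))$. By \eqref{eq:piece} and \eqref{eq:av2}, the second is at most a constant times
\[
\sum_{\ell\ge\ell_0}\Big(\frac{D(t,\ell)}t\Big)^{1/2}\frac{\varepsilon t}{D(t,\ell)}\,\cM_2f(x)\lesssim\varepsilon^{1/2}\cM_2f(x).
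\]
By \eqref{eq:gain} and \eqref{eq:av2}, the third is $O(\varepsilon^{1/8}\cM_2g(x))$.

Both $r_j/t_j\sim2^{j(1-a)}r$ and $t_j\sim2^{ja}$ grow geometrically. Hence the bounds of the two cases sum over $j$, uniformly in $r$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main}(1) and Theorem \ref{thm:gen}(1),(2)}
The operator $\cM_2$ is of weak type $(2,2)$. By Lemma \ref{lem:grand}, so are $\cT$ and $\cM_{\cT,\alpha}$ when $\sigma\le-an/2$. Theorem \ref{thm:lo} then gives Theorem \ref{thm:gen}(1), and hence $(S_q)$ for all $q\ge2$.

Let $1\le r\le2$. Combine \eqref{eq:pieces} with \eqref{eq:top} and dilation invariance, using Proposition \ref{prop:sharp} for $j\ge1$ when $\vk=1$. Summing a geometric series, we obtain
\begin{equation}\label{eq:pt}
\sum_j|\cT_jf|\lesssim\cM_rf\qquad\text{if }\sigma<-an/r,\ \text{ or if }\vk=1\text{ and }\sigma<-a\fs(r).
\end{equation}
With $r=\min\{q,2\}$ this gives the pointwise bound in Theorem \ref{thm:main}(1).

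For $x,y\in B$ we have $\cM_r(f\mathbf 1_{\R^n\setminus\alpha B})(y)\lesssim\cM_rf(x)$. So \eqref{eq:pt} implies $\cM_{\cT,\alpha}f\lesssim\cM_rf$, and Theorem \ref{thm:lo} gives a sparse bound with $L^r$ averages. Both $n/r$ and $\fs(r)$ are strictly decreasing on $[1,2]$. If $q<2$, the hypothesis of either theorem therefore implies that of \eqref{eq:pt} for all $r\in(q,2]$. This proves $(S_q)$, and $(W_q)$ follows.\qed

\section{Sharpness of the order}\label{sec:sharp}

\subsection{A necessary condition}
Let $s\ge0$, and suppose that $(W_q)$ holds for every $x$-independent symbol of order $-as$. Since $(S_q)$ implies $(W_q)$, it suffices to prove the corresponding lower bounds for $s$.

\begin{lemma}\label{lem:test}
Let $F_t$, $t\ge1$, be supported in $[1/8,8]$ and satisfy $|F_t^{(l)}|\le C_lt^l$ for all $l$. Let $p>q$ and $0<\vartheta<1$. For $f\in L^2\cap L^q$ with $|f|\lesssim1$, and for any measurable set $\Omega$,
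\begin{equation}\label{eq:test}
\|F_t(G_\vk)f\|_{L^p(\Omega)}\lesssim_{p,\vartheta}t^s\,\big(\sup_\Omega\cM_qf\big)^{\vartheta(1-q/p)}\,\|f\|_q^{q/p}.
\end{equation}
\end{lemma}
\begin{proof}
For fixed $C$, the map $m\mapsto\sup\{\|m(G_\vk)\|_{L^p(w)\to L^p(w)}:[w]_{A_{p/q}}\le C\}$ is a finite seminorm on the Fr\'echet space of $x$-independent symbols of order $-as$. It is lower semicontinuous by Fatou's lemma, and hence continuous by Baire's theorem. The symbols $t^{-s}F_t(t^{-2/a}\eta)$ form a bounded set. By dilation invariance, $F_t(G_\vk)$ has norm $O(t^s)$ on all these spaces $L^p(w)$.

By the Coifman--Rochberg lemma \cite{CR}, which is valid on spaces of homogeneous type, $(\cM|f|^q)^\vartheta\in A_1$ with characteristic bounded independently of $f$. Hence $w=(\cM_qf)^{-\vartheta(p-q)}$ lies in $A_{p/q}$ uniformly. Since $|f|^pw\lesssim|f|^q$ a.e., \eqref{eq:test} follows.
\end{proof}

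We apply \eqref{eq:test} to families $f,\Omega$ with $\|f\|_q\le t^C$ and $|\Omega|\ge t^{-C}$. Letting $t\to\infty$, and then $p\to\infty$ and $\vartheta\to1$, we see that
\begin{equation}\label{eq:crit}
\Big(\frac1{|\Omega|}\int_\Omega|F_t(G_\vk)f|^2\Big)^{1/2}\gtrsim t^{b}\ \text{ and }\ \sup_\Omega\cM|f|^q\lesssim t^{-\gamma}\quad\Longrightarrow\quad s\ge b+\frac\gamma q .
\end{equation}
Fix a smooth function $0\le\chi\le1$, supported in $[1/8,8]$ and equal to $1$ on $[1/2,5]$.

\subsection{Proof of Theorem \ref{thm:gen}(3)}
We use transplantation, as in \cite{KST,MS}. In the coordinates $y\mapsto(Re_1+y',R^\vk y'')$, the operator $G_\vk$ becomes $-\Delta_{y'}-V(e_1+y'/R)\Delta_{y''}$. As $R\to\infty$ this converges to $-\Delta$ on the core $C_c^\infty$. So $F_t(G_\vk)\to F_t(-\Delta)$ strongly on $L^2$, for each fixed $t$.

Inequality \eqref{eq:test} is unaffected by the constant Jacobian. If $f$ is supported where $|y|\sim t$, with $t$ and then $R$ large, then \eqref{eq:d} and \eqref{eq:vol} give $\cM|f|^q\lesssim t^{-n}\|f\|_q^q$ on $|y|\le1$. Passing to the limit, we may use \eqref{eq:crit} for $F_t(-\Delta)$ with this bound for the maximal function.

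Let $k$ be the radial convolution kernel of $F_t(-\Delta)$, and let $f=\mathbf 1_E\bar k/|k|$. Then $F_t(-\Delta)f(0)=\int_E|k|$. In the examples below this is $\gtrsim1$, while $|\nabla F_t(-\Delta)f|\lesssim|E|\lesssim t^n$. So we may take $\Omega=\{|y|\le ct^{-n}\}$. Stationary phase gives the following.
\begin{itemize}
\item If $F_t=e^{it\eta}\chi(\eta)$, then $|k|\sim t^{-n/2}$ on $E=\{2t\le|y|\le4t\}$. Thus $b=n/2$ and $\gamma=0$.
\item If $F_t=e^{it\sqrt\eta}\chi(\eta)$, then $|k|\sim t^{-(n-1)/2}$ on $E=\{||y|-t|\le c\}$. Thus $b=(n-1)/2$ and $\gamma=1$.
\end{itemize}
Hence $s\ge\max\{\frac n2,\frac{n-1}2+\frac1q\}$.\qed

\subsection{Proof of Theorem \ref{thm:main}(2)}
It remains to obtain the last two terms of \eqref{eq:s} when $\vk=1$. Let $F_t(\eta)=e^{i\pi t\sqrt\eta}\chi(\eta)$. Write $\lambda=\xi/t$ and $\rho=|\xi|$. The eigenvalues of $H_\lambda$ are $(2k+n_1)|\lambda|$, and the corresponding eigenfunctions have parity $(-1)^k$. Thus $e^{i\pi H_\lambda/(2|\lambda|)}$ is $i^{n_1}$ times the reflection $y'\mapsto-y'$. We also have
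\[
\pi t\sqrt\eta=\frac{\pi\eta}{2|\lambda|}+\frac{\pi t\rho}2-\frac{\pi t}{2\rho}(\sqrt\eta-\rho)^2 .
\]
Fix a nonzero $0\le\omega\in C_c^\infty((1,2))$. For functions $\varphi_\rho$ to be chosen, set
\[
f(y)=t^{\frac{n_2-1}2}\int e^{i\xi\cdot y''/t}e^{-i\pi t\rho/2}\,\omega(\rho)\varphi_\rho(y')\,d\xi .
\]
With $W_\rho(\eta)=\chi(\eta)\exp\big(-\frac{i\pi t}{2\rho}(\sqrt\eta-\rho)^2\big)$, it follows that
\begin{equation}\label{eq:out}
F_t(G)f(y)=i^{n_1}t^{\frac{n_2-1}2}\int e^{i\xi\cdot y''/t}\,\omega(\rho)\,[W_\rho(H_\lambda)\varphi_\rho](-y')\,d\xi .
\end{equation}
Suppose that $|\partial_\rho^l\varphi_\rho|\lesssim_l\psi$ for all $l$. The usual estimate for the wave kernel on $\R^{n_2}$ then gives, for every $M$,
\begin{equation}\label{eq:in}
|f(y)|\lesssim\psi(y')\Big(1+\Big|\frac{|y''|}t-\frac{\pi t}2\Big|\Big)^{-M},\qquad\|f\|_q^q\lesssim t^{2n_2-1}\|\psi\|_q^q .
\end{equation}

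\step{The cusp} Let $\varphi_\rho(y')=\varphi(y')=\varphi_0\big((y'-te_1)/(At^{1/4})\big)$, where $\varphi_0\ne0$ is smooth and supported in the unit ball, and $A$ is a large constant. Since $(H_\lambda-\rho^2)\varphi=-\Delta\varphi+\rho^2(|y'|^2/t^2-1)\varphi$,
\[
\|(H_\lambda-\rho^2)\varphi\|_2\lesssim(A^{-2}t^{-1/2}+At^{-3/4})\|\varphi\|_2 .
\]
Also $|W_\rho(\eta)-1|\lesssim t^{1/2}|\eta-\rho^2|$ for $\eta\ge0$. By the spectral theorem and \eqref{eq:out}, $F_t(G)f$ equals
\[
i^{n_1}t^{\frac{n_2-1}2}\varphi(-y')\int e^{i\xi\cdot y''/t}\omega(|\xi|)\,d\xi
\]
up to a relative $L^2$ error $O(A^{-2}+At^{-1/4})$. A fixed fraction of the $L^2$ mass of this function lies in
\[
\Omega=\{|y'+te_1|\le At^{1/4},\ |y''|\le t\}.
\]
So, for $A$ large, the first condition in \eqref{eq:crit} holds with $b=(n_2-1)/2$. The support of $f$ is at distance $\gtrsim t$ from $\Omega$. By \eqref{eq:in}, $\cM|f|^q\lesssim t^{-Q}t^{2n_2-1+n_1/4}=t^{-1-3n_1/4}$ on $\Omega$. Therefore
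\[
s\ge\frac{n_2-1}2+\frac{3n_1+4}{4q}.
\]

\step{The focus} Let $\varphi_\rho=e^{-H_\lambda}(0,\cdot)$. By Mehler's formula, \eqref{eq:in} holds with $\psi=e^{-c|y'|^2}$. In particular $f=O(t^{-M})$ on $B(0,ct)$, and so $\cM|f|^q\lesssim t^{2n_2-1-Q}=t^{-n_1-1}$ on $B(0,1)$.

Expanding $(\sinh2|\lambda|z)^{-n_1/2}$ in powers of $e^{-4|\lambda|z}$ shows that
\[
\Phi(H_\lambda)(0,0)=|\lambda|^{n_1/2}\sum_{k\ge0}c_k\Phi\big((4k+n_1)|\lambda|\big),\qquad c_k\sim(1+k)^{n_1/2-1}.
\]
With $\mu_k=(4k+n_1)/t$, formula \eqref{eq:out} gives, for a constant $c\ne0$,
\[
F_t(G)f(0)=c\,t^{\frac{n_2-1-n_1}2}\sum_kc_k\int e^{-\frac{i\pi t}2(\sqrt\rho-\sqrt{\mu_k})^2}\omega(\rho)\rho^{n_2-1+\frac{n_1}2}\chi(\mu_k\rho)e^{-\mu_k\rho}\,d\rho .
\]
Only terms with $k\sim t$ occur. By stationary phase, each integral equals $e^{-i\pi/4}t^{-1/2}\tilde\omega(\mu_k)+O(t^{-3/2})$, for a fixed nonzero continuous function $\tilde\omega\ge0$. Hence $|F_t(G)f(0)|\sim t^{(n_2-2)/2}$.

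Since $\|G^kF_t(G)f\|_2\lesssim_k\|f\|_2$ for all $k$, the local subelliptic estimates for $G$ give $|\nabla F_t(G)f|\lesssim t^C$ near the origin. The lower bound therefore persists on a ball $\Omega$ of measure $\ge t^{-C'}$. Now \eqref{eq:crit} yields
\[
s\ge\frac{n_2-2}2+\frac{n_1+1}q .
\]
The four lower bounds together give $s\ge\fs(q)$, which proves Theorem \ref{thm:main}.\qed

\end{document}
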